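\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\F{\mathbb F}
\newcommand\p{\partial}
\newcommand\e{\varepsilon}
\newcommand\cO{\mathcal O}
\newcommand\cL{\mathcal L}
\newcommand\cU{\mathcal U}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Op{Op}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\im{Im}

\title{Weyl's two-term law on the lattice for polygons and piecewise smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the Dirichlet eigenvalues of the discrete Laplacian on $\Z^d\cap L\Omega$ below a fixed energy inside the band, as $L\to\infty$. For piecewise smooth $\Omega$ we prove a two-term formula with an explicit boundary term of order $L^{d-1}$, provided the periodic orbits of a branching billiard form a null set. In this billiard, a face of irrational slope sends each ray into infinitely many directions. We verify the condition at every non-critical energy for all polygons and for generic strictly convex planar domains, and near the band edges in higher dimensions. The regular octahedron shows that it cannot be dropped.
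\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, and let $Hu(x)=\sum_{|x'-x|=1}(u(x)-u(x'))$ be the Laplacian on $\ell^2(\Z^d)$. It is the Fourier multiplier on $\T^d=\R^d/2\pi\Z^d$ with symbol
$$\e(\xi)=\sum_{i=1}^d(2-2\cos\xi_i).$$
We call an energy $E\in(0,4d)$ \emph{regular} if it is not a critical value of $\e$, that is, if $E\notin4\Z$. Given a bounded open set $\Omega\subset\R^d$ and a real number $L\ge1$, put $\Omega_L=\Z^d\cap L\Omega$. Write $P$ for multiplication by the indicator function of $\Omega_L$. The Dirichlet Laplacian is $H_L=PHP$, acting on $\ell^2(\Omega_L)$. We study
$$N_L(E)=\#\{\text{eigenvalues of }H_L\text{ in }(-\infty,E]\},$$
with multiplicities included.

To leading order $N_L(E)\sim\rho(E)|\Omega_L|$, where $\rho(E)=(2\pi)^{-d}|\{\e\le E\}|$ and $|\Omega_L|$ is the number of points of $\Omega_L$. The lattice form of Weyl's conjecture asks whether the next term is a constant multiple of $L^{d-1}$. Since $E$ is fixed, the wavelength is comparable to the mesh. The waves therefore see the boundary as a staircase, which is in general not periodic, and the problem has no continuum limit.

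To describe the second term, let $\nu$ be the outward unit normal of $\Omega$ and $dS$ the surface measure. For $\im z>0$ set
\begin{equation}\label{eq:Phi}
c_n(z)=\int_{\T^d}\log(\e(\xi)-z)\,e^{-in\cdot\xi}\frac{d\xi}{(2\pi)^d},\qquad
\Phi(z)=\frac14\sum_{n\in\Z^d}c_n(z)^2\int_{\p\Omega}|n\cdot\nu|\,dS,
\end{equation}
with the principal logarithm, and
\begin{equation}\label{eq:beta}
\beta_\Omega(E)=-\frac1\pi\lim_{y\downarrow0}\im\Phi(E+iy).
\end{equation}
Our main theorem concerns a class of piecewise smooth domains, called admissible and defined in Section \ref{sec:dyn}. It includes polytopes and smooth convex bodies of positive curvature. The dynamical hypothesis \eqref{eq:hyp} says that the periodic points of the associated billiard have measure zero.

\begin{theorem}\label{thm:main}
Let $\Omega$ be admissible and $E$ regular. Then the limit \eqref{eq:beta} exists, and $N_L(E)=\rho(E)|\Omega_L|+O(L^{d-1})$. If \eqref{eq:hyp} holds, then as $L\to\infty$,
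\begin{equation}\label{eq:weyl}
N_L(E)=\rho(E)|\Omega_L|+\beta_\Omega(E)L^{d-1}+o(L^{d-1}).
\end{equation}
\end{theorem}

\begin{remark}
For the unit square and $0<E<4$, formula \eqref{eq:beta} gives $\beta_\Omega(E)=2\rho(E)-\pi^{-1}\arccos(1-E/2)$. This agrees with the value obtained by separating variables and counting lattice points.
\end{remark}

We apply the theorem at energies where the level set of $\e$ is strictly convex. Call $E$ a \emph{convex energy} if $E\in(0,2)\cup(4d-2,4d)$, or if $d=2$ and $E$ is any regular energy.

\begin{theorem}\label{thm:app}
\begin{enumerate}
\item At a convex energy, \eqref{eq:weyl} holds for every polytope with Lipschitz boundary. In particular it holds for every polygon, convex or not and with arbitrary slopes, at every $E\in(0,8)\setminus\{4\}$.
\item At a given convex energy, \eqref{eq:weyl} holds for a residual set of smooth convex bodies of positive curvature, in the $C^\infty$ topology.
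\item For $d=3$, the regular energy $E=6$ and $\Omega=\{|x_1|+|x_2|+|x_3|<1\}$, formula \eqref{eq:weyl} is false.
\end{enumerate}
\end{theorem}

We do not decide \eqref{eq:hyp} for an arbitrary curved domain, nor for polytopes in dimension $d\ge3$ at the remaining energies.

\subsubsection*{Relation to other works}
For the Euclidean Laplacian, Ivrii \cite{Iv} proved Weyl's two-term formula when periodic billiard orbits form a null set. This condition goes back to Duistermaat and Guillemin \cite{DG}, and \cite{SV} treats billiards with finitely many branches at each reflection. A recent preprint \cite{plane} removes the condition for smooth planar domains. Frank and Larson \cite{FL} obtained two terms for Riesz means on Lipschitz domains.

On the lattice, the boundary term of $\Tr f(H_L)$ for a fixed regular function $f$ is given by the multidimensional strong Szeg\H o theorem of Linnik \cite{Li} and Doktorskii \cite{Do}. See \cite{Wi,Pf} for continuous versions. The function $\Phi$ comes from this theorem. Such results do not determine the second term of $N_L(E)$, because a spectral window of width $1/L$ already holds about $L^{d-1}$ eigenvalues. In dimension one, much finer information on the eigenvalues of Toeplitz matrices is available \cite{DIK}. In higher dimensions there are bounds for eigenvalue sums \cite{BL,HL}, and one-term Weyl laws with sharp remainder for lattice operators without boundary \cite{KRR}. We have not found in the literature a two-term formula for $N_L(E)$ on domains where the variables do not separate. Non-specular reflection from a slanted lattice edge was observed numerically by Mason, Borunda and Heller \cite{MBH}, who call it internal Bragg diffraction.

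We use Kac's combinatorial identity \cite{Kac}, Pleijel's Tauberian inequality \cite{Pl}, a discrete Rellich identity, and semiclassical measures as in \cite{GL}. No parametrix is built at the boundary. Exceptional rays are discarded by a priori norm bounds, as is done for the glancing set in \cite{GRI}. The reflection law is deduced from one observation: a lattice translation nearly parallel to the boundary changes $H_L$ locally by an operator of small rank.

\subsubsection*{Organisation of the paper}
Section \ref{sec:dyn} introduces the domains and the billiard. Section \ref{sec:tools} collects estimates on the resolvent. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:app} in Section \ref{sec:app}. The appendix contains the facts on semiclassical measures that we need, and a lemma on measures on the torus.

\section{The boundary and the classical dynamics}\label{sec:dyn}

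A bounded open set $\Omega$ with Lipschitz boundary is \emph{admissible} if $\p\Omega$ is the disjoint union of a compact set $Z$ and finitely many relatively open $C^2$ \emph{faces}, with the following properties for some $c,C>0$.
\begin{enumerate}
\item[(A1)] For $0<r<1$, the set $Z$ is covered by $Cr^{2-d}$ balls of radius $r$. If $x$ lies in a face $\Gamma$, the part of $\p\Omega$ within distance $c\dist(x,Z)$ of $x$ lies in $\Gamma$, and is a graph over the tangent hyperplane at $x$ with second derivatives at most $C$.
\item[(A2)] Each face is either \emph{flat}, meaning that $\nu$ is constant on it, or \emph{curved}, meaning that $n\cdot\nu\ne0$ almost everywhere on it for each $n\in\Z^d\setminus\{0\}$. No component $\nu_i$ changes sign on a face.
\item[(A3)] In each direction, almost every line meets $\p\Omega$ at most $C$ times.
\end{enumerate}
For a polytope, $Z$ is the $(d-2)$-skeleton. For a smooth convex body of positive curvature, take $Z=\bigcup_i\{\nu_i=0\}$.

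From now on $\Omega$ is admissible and $E$ is regular. Let $v=\nabla\e$ and $\F=\{\e=E\}$. Let $\varpi_\lambda$ be the Liouville measure on $\{\e=\lambda\}$, normalised by $(2\pi)^{-d}d\xi=d\varpi_\lambda\,d\lambda$, and write $\varpi=\varpi_E$.

A point $(x,\xi)\in\Omega\times\F$ moves with velocity $v(\xi)$ and constant $\xi$. If it arrives at a point $x$ of a face with $v(\xi)\cdot\nu(x)>0$, it may continue with any momentum $\xi'\in\F$ such that
\begin{equation}\label{eq:law}
\xi'-\xi\in\R\nu(x)\pmod{2\pi\Z^d},\qquad v(\xi')\cdot\nu(x)<0.
\end{equation}
There are only countably many such $\xi'$, since transversal zeros of $t\mapsto\e(\xi+t\nu)-E$ are isolated. A \emph{trajectory} is a motion of this kind with finitely many reflections. It is not continued after hitting $Z$ or hitting a face tangentially.

\subsection*{The measure of the periodic set}
Let $\mathcal P_E$ be the set of $p\in\Omega\times\F$ such that some trajectory with at least one reflection leads from $p$ back to $p$. Our hypothesis is
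\begin{equation}\label{eq:hyp}
(dx\otimes\varpi)(\mathcal P_E)=0.
\end{equation}

\subsection*{Glancing momenta and lattice points}

\begin{lemma}\label{lem:glance}
There is $\kappa>0$ such that $\varpi_\lambda\{|v\cdot\nu|\le\alpha\}\le C\alpha^\kappa$ for all unit vectors $\nu$, all $\alpha>0$ and all $\lambda$ near $E$.
\end{lemma}

\begin{proof}
It suffices to show that the analytic function $v\cdot\nu$ does not vanish on an open piece of $\{\e=\lambda\}$. Its order of vanishing is then uniformly bounded, by compactness, and the standard sublevel set estimate applies (see \cite{CCW}).

If it vanishes on such a piece, then $\e(\xi+t\nu)$ is constant in $t$ for $\xi$ in the piece. Hence $\sum_{|\nu_i|=\mu}\exp(\sqrt{-1}\,\xi_i\operatorname{sgn}\nu_i)=0$ for each $\mu>0$. An equation of this kind with $k$ terms has no solution if $k=1$, and defines a set of codimension one if $k=2$ and codimension two if $k\ge3$. So exactly two of the $\nu_i$ are nonzero, and the piece is open in a hyperplane on which the two corresponding cosines cancel. As $\e$ is constant there, $d=2$ and $\lambda=4$. This is excluded.
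\end{proof}

\begin{lemma}\label{lem:count}
Let $s_0=0,s_1,\dots,s_m\in\Z^d$, and let $A_L$ be the set of $x\in\Omega_L$ such that $x+s_j\notin\Omega_L$ for some $j$. For continuous $\chi$,
$$L^{1-d}\sum_{x\in A_L}\chi(x/L)\longrightarrow\int_{\p\Omega}\chi\,\max_j(s_j\cdot\nu)\,dS.$$
\end{lemma}

\begin{proof}
The points of $A_L$ are at bounded distance from $L\p\Omega$. Since the boundary is Lipschitz, small neighbourhoods of a compact set of zero surface measure contribute arbitrarily little. So we may work near a point of a flat face, or near a point of a curved face where distinct $s_j$ give distinct values of $s_j\cdot\nu$.

Let $s$ maximise $s_j\cdot\nu$ at this point. For large $L$, a nearby $x\in\Omega_L$ belongs to $A_L$ exactly when $x+s\notin\Omega_L$. If $s\cdot\nu=0$ there is no such $x$. If $s\cdot\nu>0$, each orbit $x+\Z s$ crossing this part of the boundary contains exactly one. The orbits project to a periodic subset of $s^\perp$ of density $|s|$, counted with multiplicity, and $dS$ projects to $|s|^{-1}(s\cdot\nu)\,dS$. The sum is thus a Riemann sum for the integral.
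\end{proof}

Say that $x\in\Z^d$ is an \emph{$n$-crossing} if exactly one of $x$ and $x+n$ lies in $\Omega_L$. By the lemma, the $n$-crossings have limiting density $|n\cdot\nu|\,dS$.

\section{Tools for the proofs of Propositions \ref{prop:mid} and \ref{prop:long}}\label{sec:tools}

We write $\|\cdot\|$ for the operator or $\ell^2$ norm, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Inner products are antilinear in the first slot.

\subsection{The relative determinant}
Let $R_0=(H-z)^{-1}$, and let $R=(H_L-z)^{-1}P$, extended by zero. Put $B=(1-P)HP$. Its range is supported on the set $J$ of points outside $\Omega_L$ with a neighbour in $\Omega_L$, and $\#J\le CL^{d-1}$. We have
\begin{equation}\label{eq:W}
(H-z)R=P+BR,\qquad W:=R-PR_0P=PR_0BR.
\end{equation}
Define
$$F_L(z)=\Tr\log(H_L-z)-|\Omega_L|\,c_0(z).$$
This function extends holomorphically to $\mathbb C\setminus[0,4d]$ and vanishes at infinity, and $F_L'=-\Tr W$. Since $W$ has rank at most $\#J$,
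\begin{equation}\label{eq:rank}
|F_L'(z)|\le CL^{d-1}/\dist(z,[0,4d]).
\end{equation}

The next lemma is the strong Szeg\H o theorem for our domains. We include Kac's argument.

\begin{lemma}\label{lem:szego}
$L^{1-d}F_L\to\Phi$ locally uniformly on $\mathbb C\setminus[0,4d]$.
\end{lemma}

\begin{proof}
By \eqref{eq:rank} and Vitali's theorem, it is enough to compare Taylor coefficients at infinity. Let $a_j(n)=a_j(-n)$ be the Fourier coefficients of $\e^j$. Expanding $\Tr H_L^m$ as a sum over closed walks and using Lemma \ref{lem:count}, we get
$$L^{1-d}\big(\Tr H_L^m-|\Omega_L|a_m(0)\big)\to-\int_{\p\Omega}\sum_{n_1+\dots+n_m=0}\ \prod_ia_1(n_i)\ \max_j(s_j\cdot\nu)\,dS,$$
where $s_j=n_1+\dots+n_j$. Kac's identity \cite{Kac} states that $\max_{0\le j\le m}(s_j\cdot\nu)$ and $\sum_{j=1}^mj^{-1}(s_j\cdot\nu)_+$ have the same sum over all permutations of the steps $n_i$. The integrand therefore equals
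$$\sum_{j=1}^{m-1}\frac1{2j}\sum_n|n\cdot\nu|\,a_j(n)a_{m-j}(n).$$
Multiply by $-z^{-m}/m$ and sum over $m$. Since $\frac1{j(j+k)}+\frac1{k(j+k)}=\frac1{jk}$, and $c_n(z)=-\sum_ja_j(n)z^{-j}/j$ for $n\ne0$, the result is $\Phi(z)$.
\end{proof}

\subsection{A Rellich identity on the staircase}
Let $J_r=\{j\in J:\dist(j,LZ)\ge r\}$.

\begin{lemma}\label{lem:rellich}
There is $r_0$ such that, for $z=E+iy$ with $y>0$ and $r_0\le r\le L$,
$$\|1_{J_r}BR\|^2\le C\Big(\frac1y+\frac1{ry^2}\Big).$$
\end{lemma}

\begin{proof}
Fix a face $\Gamma$ and signs $\sigma_i$ with $\sigma_i\nu_i\le0$ on $\Gamma$. By (A1) there is a function $0\le\chi\le1$ with Lipschitz constant $C/r$, which equals $1$ at the points of $J_r$ within distance $1$ of $L\Gamma$ and vanishes within distance $3$ of $L(\p\Omega\setminus\Gamma)$. Let $T_nu(x)=u(x+n)$ and
$$M=\sum_i\big(\chi T_{\sigma_ie_i}-T_{-\sigma_ie_i}\chi\big).$$
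Then $M^*=-M$, $\|M\|\le 2d$ and $\|[H,M]\|\le C/r$.

Let $u=Rf$ and $g=Bu$, so that $(H-E)u=Pf+g+iyu$. A step in the direction $\sigma_ie_i$ cannot leave $L\Omega$ through $L\Gamma$. Hence, if $x\in J$ is near $\supp\chi$, then $x-\sigma_ie_i\notin\Omega_L$ for all $i$, and $g(x)=-\sum_iu(x+\sigma_ie_i)$. It follows that $Mu=-\chi g$ on $J$. The identity $2\operatorname{Re}\langle(H-E)u,Mu\rangle=\langle u,[H,M]u\rangle$ now gives
$$\sum_x\chi(x)|g(x)|^2\le C\big(r^{-1}\|u\|^2+\|f\|\|u\|+y\|u\|^2\big).$$
Use $\|u\|\le\|f\|/y$ and sum over the faces.
\end{proof}

\subsection{The Cauchy problem near the boundary}

\begin{lemma}\label{lem:cauchy}
Let $x_0$ be a point of a face at which $\max_i|\nu_i|$ is attained only once. There are a neighbourhood $U$ of $x_0$ and a constant $C$ with the following property for large $L$. If $u$ is supported in $\Omega_L$, $|z|\le4d+1$, and $x\in\Omega_L\cap LU$ is within distance $2$ of $L\p\Omega$, then
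$$|u(x)|\le C\sum_{|x'-x|\le C}|(H-z)u(x')|.$$
\end{lemma}

\begin{proof}
Say $\nu_1(x_0)-\max_{i>1}|\nu_i(x_0)|=\theta>0$. The value $(H-z)u(x+e_1)$ determines $u(x)$ from the values of $u$ at $x+e_1$, $x+2e_1$ and $x+e_1\pm e_i$, $i>1$. Each of these points is higher than $x$ by at least $\theta$ in the direction $\nu(x_0)$. If $U$ is small, after $O(1/\theta)$ substitutions all the remaining points lie outside $\Omega_L$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The theorem rests on two trace estimates. The first covers times that are long compared with the mesh and short compared with $L$. It needs no dynamical hypothesis.

\begin{proposition}\label{prop:mid}
There is $\gamma>0$ such that, for $1/L\le y\le1$,
$$|F_L'(E+iy)|\le C\,\frac{L^{d-1}}y\Big(y+\frac1{Ly}\Big)^\gamma.$$
\end{proposition}

The second covers times of order $L$.

\begin{proposition}\label{prop:long}
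If \eqref{eq:hyp} holds, then $F_L'(E+ia/L)=o(L^d)$ for each fixed $a>0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:szego} and Proposition \ref{prop:mid} give $|\Phi'(E+iy)|\le Cy^{\gamma-1}$. So the limit \eqref{eq:beta} exists.

For real $t$ and $y>0$ we have Pleijel's inequality
$$\Big|1_{t\le0}+\frac1\pi\arg(t-iy)+\frac1\pi\frac{ty}{t^2+y^2}\Big|\le\frac{Cy^2}{t^2+y^2}.$$
Put $t=\lambda-E$. Sum over the eigenvalues $\lambda$ of $H_L$, and also integrate against $|\Omega_L|\,d\rho(\lambda)$. Since $\rho$ is smooth near $E$, the function $c_0'(E+iy)$ is bounded. We obtain
\begin{equation}\label{eq:pleijel}
\Big|N_L(E)-\rho(E)|\Omega_L|+\frac1\pi\im F_L(E+iy)\Big|\le Cy\big(|F_L'(E+iy)|+L^d\big).
\end{equation}
By Proposition \ref{prop:mid}, for $M\ge1$ and $M/L\le y_0\le1$,
\begin{equation}\label{eq:chain}
|F_L(E+iM/L)-F_L(E+iy_0)|\le CL^{d-1}(M^{-\gamma}+y_0^\gamma).
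\end{equation}
Taking $y=1/L$ and $M=y_0=1$, and using Lemma \ref{lem:szego}, proves the bound $O(L^{d-1})$.

Now assume \eqref{eq:hyp}, and fix $0<a<1<M$. Proposition \ref{prop:long}, the bound \eqref{eq:rank} and dominated convergence give $F_L(E+ia/L)-F_L(E+iM/L)=o(L^{d-1})$. Use \eqref{eq:pleijel} with $y=a/L$, then \eqref{eq:chain} and Lemma \ref{lem:szego}. This yields
$$\limsup_{L\to\infty}\Big|\frac{N_L(E)-\rho(E)|\Omega_L|}{L^{d-1}}-\beta_\Omega(E)\Big|\le C(a+M^{-\gamma}+y_0^\gamma).$$
The right side can be made arbitrarily small.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mid}}
Set $z=E+iy$, $\tau=1/y$ and $\delta=1/\tau+\tau/L$. By \eqref{eq:rank} we may assume that $\delta$ is small. Put
$$\alpha=\delta^{1/8}\ge\tau^{-1/8},\qquad t_0=\alpha\tau,\qquad t_1=\tau/\alpha,\qquad r=C_1t_1,$$
where $C_1$ is a large constant. Note that $r\le C_1\delta^{7/8}L$.

\subsubsection*{Points near $Z$}
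Let $0\le\chi\le1$ equal $1$ within distance $r$ of $LZ$, vanish beyond distance $2r$, and have Lipschitz constant $1/r$. By \eqref{eq:W},
$$R_0\chi BR=\chi R+R_0[\chi,H]R-R_0\chi P,$$
which has norm at most $C\tau$. By (A1) its rank is at most $CrL^{d-2}$. So $|\Tr PR_0\chi BR|\le C\tau L^{d-1}\delta^{7/8}$.

The rest of $\Tr W$ is
$$\sum_{j\in J}(1-\chi(j))\langle u_j,R_0\delta_j\rangle,\qquad u_j=(BR)^*\delta_j=R(\bar z)B^*\delta_j,$$
where $\delta_j$ is the unit mass at $j$. It remains to prove that $|\langle u_j,R_0\delta_j\rangle|\le C\tau\delta^\gamma$ for $j\in J_r$. Fix such a $j$. By Lemma \ref{lem:rellich}, $\|u_j\|\le C\tau^{1/2}$. Moreover $u_j$ is supported in $\Omega_L$, and $(H-\bar z)u_j=B^*\delta_j+Bu_j$ is supported within distance $1$ of the complement of $\Omega_L$.

\subsubsection*{Splitting the Green function}
Let $\nu$ be the normal at a point of $L\p\Omega$ nearest to $j$. Choose a smooth partition $1=\psi_\infty+\psi_0+\psi_++\psi_-$ on $\T^d$ as follows. The function $\psi_\infty$ vanishes for $\e$ in a fixed neighbourhood of $E$. The other three are supported where $\e$ is close to $E$. In addition, $|v\cdot\nu|\le2\alpha$ on $\supp\psi_0$, $\pm v\cdot\nu\ge\alpha$ on $\supp\psi_\pm$, and derivatives of order $k$ are $O(\alpha^{-k})$.

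We have $\|\psi_\infty(D)R_0\delta_j\|\le C$, so this part contributes at most $C\tau^{1/2}\le C\tau\delta^{1/2}$. For the others, write $R_0=i\int_0^\infty e^{-it(H-z)}dt$. The coarea formula and Plancherel's theorem give, for any interval $I\subset[0,\infty)$,
\begin{equation}\label{eq:planch}
\Big\|\int_Ie^{-it(H-z)}\psi(D)\delta_j\,dt\Big\|^2\le C\sup_\lambda\varpi_\lambda(\supp\psi)\int_Ie^{-2t/\tau}dt.
\end{equation}
By Lemma \ref{lem:glance}, $\psi_0$ contributes at most $C\tau\alpha^{\kappa/2}$. For $\psi_\pm$, the times $t\le t_0$ contribute at most $C\tau\alpha^{1/2}$, and the times $t\ge t_1$ at most $C\tau e^{-1/\alpha}$.

\subsubsection*{Transversal waves}
Let $w_t^\pm=e^{-it(H-z)}\psi_\pm(D)\delta_j$ with $t_0\le t\le2t_1$, and let
$$\mathcal C_t^\pm=\{x:\ |x-j|\le C_0t,\ \pm(x-j)\cdot\nu\ge\alpha t/2\},\qquad C_0=2\sup|v|.$$
Outside $\mathcal C_t^\pm$ the $\ell^2$ norm of $w_t^\pm$ is $O(\tau^{-\infty})$. Indeed, when $|x-j|\le C_0t$, each integration by parts in $\xi$ along $\nu$ gains a factor $(\alpha^2t)^{-1}\le\tau^{-5/8}$. When $|x-j|>C_0t$, each integration by parts along $x-j$ gains $(\alpha|x-j|)^{-1}$.

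By (A1) and the choice of $C_1$, the part of $L\p\Omega$ in the ball $|x-j|\le2C_0t$ lies within distance $C(1+t^2/L)$ of the hyperplane through $j$ normal to $\nu$. This distance is at most $\alpha t/4$, since $\alpha t\ge\tau^{3/4}$ and $t/L\le2\delta^{7/8}$. So $\mathcal C_t^+$ is outside $L\Omega$, and $\mathcal C_t^-$ is inside it, at distance more than $2$ from the boundary. Consequently
$$\langle u_j,w_t^+\rangle=O(\tau^{-\infty}),\qquad
\frac d{dt}\langle u_j,w_t^-\rangle=-i\langle(H-\bar z)u_j,w_t^-\rangle=O(\tau^{-\infty}).$$
Thus $\langle u_j,w_t^-\rangle=I_0+O(\tau^{-\infty})$ on $[t_0,2t_1]$ for some constant $I_0$. Integrating over $[t_1,2t_1]$ and using \eqref{eq:planch}, we find $t_1|I_0|\le C\tau e^{-1/\alpha}+O(\tau^{-\infty})$. The same bound then holds for the integral over $[t_0,t_1]$. Adding the contributions proves the proposition. \qed

\subsection{Proof of Proposition \ref{prop:long}}
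Fix $a>0$ and put $z=E+ia/L$. In this subsection a function $\chi$ on $\R^d$ acts on $\ell^2(\Z^d)$ as multiplication by $\chi(x/L)$. We use the measures $\mu_X$ of the appendix, and pass to subsequences freely.

Let $Z^*$ be the union of $Z$ and the points of curved faces where $\max_i|\nu_i|$ is attained more than once. By (A1) and (A2), it is compact and has zero surface measure. Given a small $\eta>0$, cover it by finitely many open cubes centred on it, whose sides $s$ satisfy $\sum s^{d-1}\le\eta$. Let $\cU$ be their union. Let $J'=J\cap L\cU$, and let $J''$ be the set of lattice points within distance $2$ of $L\p\cU$. For large $L$, both sets have at most $C\eta L^{d-1}$ points. Lemma \ref{lem:rellich} gives
\begin{equation}\label{eq:g}
\|1_{J\setminus J'}BR\|\le C_\eta L^{1/2}.
\end{equation}
Constants without a subscript do not depend on $\eta$.

\subsubsection*{Step 1: reduction to a pairing in the interior}
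Let $b\in C_c^\infty(\Omega)$ with $0\le b\le1$. On the kernel of $1_{J'}BR$, which has codimension at most $C\eta L^{d-1}$, we have $W=PR_01_{J\setminus J'}BR$. Since $\|W\|\le CL$,
$$|\Tr(1-b)W|\le C\eta L^d+C_\eta L^{d/2}\|(1-b)PR_01_J\|_2.$$
By Lemma \ref{lem:free}(ii), $\limsup L^{-d}\|(1-b)PR_01_J\|_2^2$ tends to $0$ as $b$ increases to $1_\Omega$. So it suffices to prove that $\Tr bW=o(L^d)$ when $b$ is supported in a ball $\mathcal B\Subset\Omega$.

Choose $\tilde b,\chi_0,\chi_1\in C_c^\infty(\mathcal B)$ so that each function in the list $b,\tilde b,\chi_0,\chi_1$ equals $1$ near the support of the previous one. Set
$$f=-[H,\chi_1]R_0b,\qquad K=\tilde bR_0[H,\chi_0].$$
Both have norm at most $C$ and squared Hilbert--Schmidt norm at most $CL^{d-1}$. We have $Rb=\chi_1R_0b+Rf$. Since $\chi_0f=0$, we also have $\chi_0Rf=R_0[H,\chi_0]Rf$. Therefore
$$\Tr bW=\Tr\tilde bRf=\Tr KRf.$$

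Take $\eta$ so small that $\overline\cU$ misses $\overline{\mathcal B}$. Let $\Pi$ be the orthogonal projection onto the functions $u$ supported in $L\supp b$ for which $Rfu=0$ on $J''$. Put
$$Y=Rf\Pi,\qquad g=BY.$$
The rank of $f-f\Pi$ is at most $C\eta L^{d-1}$, so
\begin{equation}\label{eq:pair}
|\Tr bW-\Tr KY|\le C\eta L^d.
\end{equation}
Because $1_{J''}Y=0$, we have $(H_L-z)1_{L\cU}Y=0$, and hence $1_{L\cU}Y=0$. So $1_{J'}g=0$, and \eqref{eq:g} gives
\begin{equation}\label{eq:Y}
(H-z)Y=f\Pi+g,\qquad\|g\|\le C_\eta L^{1/2},\qquad\|Y\|_2^2\le CL^{d+1}.
\end{equation}

\subsubsection*{Step 2: the transport equation}
Let $\mu=\mu_Y$. It is a measure in two phase space variables, $p=(x,\xi)$ and the source point $p'$. Write $Y=R_0f\Pi+R_0g$ and apply Lemma \ref{lem:free}. It shows that the $p$-marginal of $\mu$ is at most $C_\eta\Theta\,dx\,d\varpi$ on $\overline\Omega\times\F$, where
$$\Theta(x,\xi)=1+\sum_{x_0\in\p\Omega,\ x\in x_0+\R_+v(\xi)}|v(\xi)\cdot\nu(x_0)|^{-1}.$$
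A \emph{chord} is a maximal segment of free motion in $\Omega\times\F$. By Sard's theorem, almost every chord begins and ends transversally on faces. So $\mu$ is carried by such chords.

Let $q=\chi(x)e^{in\cdot\xi}$ with $\chi\in C_c^\infty(\R^d)$, so that $Q:=\Op(q)=\chi T_n$. Let $w$ be a symbol in the variable $p'$. Apply the identity $(H-\bar z)Q-Q(H-z)=[H,Q]+2iaL^{-1}Q$ between $Y^*$ and $Y\Op(w)$, take $L^{-d}\Tr$, and use \eqref{eq:Y}. We obtain
\begin{equation}\label{eq:weak}
\int(2aq-v\cdot\nabla_xq)\,w\,d\mu=\int qw\,d\varsigma-i\lim L^{-d}\Tr\big(Y^*D_QY\Op(w)\big),
\end{equation}
where $\varsigma=-2\im\mu_{Y,Lf\Pi}$ and
\begin{equation}\label{eq:DQ}
D_Q=B^*QP-PQB=P[H,Q]P-[H_L,PQP].
\end{equation}
The first expression shows that the rank of $D_Q$ is at most the number of $n$-crossings in $L\supp\chi$. In particular $D_Q=0$ if $n=0$, or if $\chi$ is supported in $\Omega$ and $L$ is large.

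Thus $v\cdot\nabla_x\mu+2a\mu=\varsigma$ over $\Omega$. Disintegrate $\mu$ and $\varsigma\ll\mu$ with respect to the chord and $p'$. On each chord, $\mu$ has a density $h\ge0$ of bounded variation in the time variable, with $h'+2ah$ equal to the corresponding part of $\varsigma$. The limits of $h$ at the start and at the end of the chord define measures $\mu^+$ and $\mu^-$ in the variables $(x,\xi,p')$, with $x\in\p\Omega$.

The $(x,\xi)$-marginals of $\mu^\pm$ are at most $C_\eta\Theta|v\cdot\nu|\,dS\,d\varpi$. These are finite measures. Indeed, $|v\cdot\nu|\,dS$ is the same measure on lines at each crossing of $\p\Omega$, so (A3) bounds the integral of $\Theta|v\cdot\nu|$ by a constant times $\int dS\,d\varpi$. We may therefore integrate by parts along the chords in \eqref{eq:weak}. With $\mathfrak b=\mu^+-\mu^-$, this gives
\begin{equation}\label{eq:b}
\int\chi(x)e^{in\cdot\xi}w(p')\,d\mathfrak b=-i\lim L^{-d}\Tr\big(Y^*D_QY\Op(w)\big).
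\end{equation}
Taking $n=0$ shows that $\mu^+$ and $\mu^-$ have the same total mass.

\subsubsection*{Step 3: the reflection law}

\begin{lemma}\label{lem:law}
Let $A$ be a Borel set of source points, and let $p'\mapsto(x_*(p'),\xi_*(p'))$ be a Borel map from $A$ to $(\p\Omega\setminus Z)\times\T^d$. Then
$$\mathfrak b\big\{p'\in A,\ x=x_*(p'),\ \xi\in\xi_*(p')+\R\nu(x)\big\}=0.$$
\end{lemma}

\begin{proof}
First let $\supp\chi$ meet $\p\Omega$ only in one flat face. We have $\|[H,Q]\|\le C_\chi/L$ uniformly in $n$, and
$$R^*[H_L,PQP]R=PQR-R^*QP+(\bar z-z)R^*QR.$$
So the second expression in \eqref{eq:DQ} gives $\|R^*D_QR\|\le C_\chi L$. Combine this with $\|f\|\le C$, the rank bound and Lemma \ref{lem:count}. Then \eqref{eq:b} yields
$$\Big|\int\chi e^{in\cdot\xi}w\,d\mathfrak b\Big|\le C_\chi|n\cdot\nu|\sup|w|.$$
This extends to bounded Borel $w$. Take $w=1_{A'}e^{-in\cdot\xi_*}$ with $A'\subset A$ Borel, and apply Lemma \ref{lem:torus} to the image of $\chi1_{A'}\mathfrak b$ under $\xi-\xi_*(p')$. We find that the restriction of $\mathfrak b$ to $\{p'\in A,\ \xi\in\xi_*(p')+\R\nu\}$ has zero $(x,p')$-marginal over this face. In particular it gives mass zero to the set $\{x=x_*(p')\}$.

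Next consider a point of a curved face outside $Z^*$, and its neighbourhood $U$ from Lemma \ref{lem:cauchy}. Let $\chi$ be supported in $U$, and suppose $|n\cdot\nu|<1$ on $\supp\chi\cap\p\Omega$. For an $n$-crossing $x\in L\supp\chi$, whichever of $x$ and $x+n$ lies in $\Omega_L$ is within distance $2$ of the boundary when $L$ is large. By Lemma \ref{lem:cauchy} and \eqref{eq:Y}, the corresponding row of $Y$ has norm at most $C_{\eta,U}L^{1/2}$. Every row of $g$ obeys the same bound.

By the first expression in \eqref{eq:DQ}, the trace in \eqref{eq:b} is a sum over $n$-crossings. Each term is $\chi(x/L)$ times an inner product of two such rows, with $\Op(w)$ acting on one of them. Lemma \ref{lem:count} gives
$$\Big|\int\chi e^{in\cdot\xi}w\,d\mathfrak b\Big|\le C_{\eta,U}\sup|w|\int_{\p\Omega}|\chi|\,|n\cdot\nu|\,dS,$$
with a constant independent of $\chi$ and $n$.

Disintegrate $\mathfrak b=\int\mathfrak b_x\,dS(x)$. For almost every $x$ in a curved face we conclude that
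$$\Big|\int e^{in\cdot\xi}w\,d\mathfrak b_x\Big|\le C(x)|n\cdot\nu(x)|\sup|w|$$
for all $n$ and all bounded Borel $w$. The case $|n\cdot\nu(x)|\ge1$ is trivial, since $\mathfrak b_x$ is finite. Take $w=1_{A\cap\{x_*=x\}}e^{-in\cdot\xi_*}$, apply Lemma \ref{lem:torus} as before, and integrate in $x$.
\end{proof}

\subsubsection*{Step 4: the mass follows the billiard}
Let $\cO$ be the set of pairs $(p,p')$ such that some trajectory leads from $p'$ to $p$. Let $\cL$ be the set of $(x,\xi,p')$ such that some trajectory from $p'$ arrives transversally at the point $x$ of a face, with a momentum in $\xi+\R\nu(x)$.

Each $p'$ has countably many such arrivals. By the Lusin--Novikov theorem \cite[Theorem 18.10]{Ke}, they are the values of countably many Borel maps. After shrinking the domains of these maps so that no coset is repeated, $\cL$ is a countable disjoint union of sets of the kind in Lemma \ref{lem:law}. Hence $\mu^+(\cL)=\mu^-(\cL)$. The total masses also agree, so
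$$\mu^+(\cL^c)=\mu^-(\cL^c).$$

For fixed $p'$, the part of a chord outside $\cO$ is an initial interval. By \eqref{eq:law}, this interval is empty if the chord starts in $\cL$. It is the whole chord if the chord ends outside $\cL$. Integrating the equation for $h$ over these intervals, and using $h\ge0$, gives
$$2a\,\mu(\cO^c)\le\mu^+(\cL^c)-\mu^-(\cL^c)+|\varsigma|(\cO^c)=|\varsigma|(\cO^c).$$
By Lemma \ref{lem:free}(i), $\mu_{Lf}$ is carried by pairs joined by forward free motion inside the ball $\mathcal B$. These pairs belong to $\cO$. Moreover $\|L(f-f\Pi)\|_2^2\le C\eta L^{d+1}$. By \eqref{eq:CS}, $|\varsigma|(\cO^c)\le C\eta^{1/2}$, and so
$$\mu(\cO^c)\le C\eta^{1/2}.$$

Finally, $LK^*=L[H,\chi_0]^*R_0(\bar z)\tilde b$. By Lemma \ref{lem:free}(i), $\mu_{LK^*}$ is carried by pairs $(p,p')$ such that free motion inside $\mathcal B$ leads from $p$ to $p'$ in positive time. Its $p'$-marginal is absolutely continuous with respect to $dx\,d\varpi$. If such a pair lies in $\cO$, then $p'\in\mathcal P_E$. Thus \eqref{eq:hyp} gives $\mu_{LK^*}(\cO)=0$, and \eqref{eq:CS} gives
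$$\lim L^{-d}|\Tr KY|\le C\mu(\cO^c)^{1/2}\le C\eta^{1/4}.$$
Together with \eqref{eq:pair}, and since $\eta$ is arbitrary, this shows that $\Tr bW=o(L^d)$. \qed

\section{Proof of Theorem \ref{thm:app}}\label{sec:app}

The map $\xi\mapsto(\pi,\dots,\pi)-\xi$ preserves $v$ and the law \eqref{eq:law}, and changes $\e$ to $4d-\e$. In parts (1) and (2) we may therefore assume that $E<2$, or that $d=2$ and $E<4$.

The Hessian $\e''=\operatorname{diag}(2\cos\xi_i)$ is then positive definite on the tangent spaces of $\F$. This is clear if $E<2$. If $d=2$, its value on $(\sin\xi_2,-\sin\xi_1)$ is $2(\cos\xi_1+\cos\xi_2)(1-\cos\xi_1\cos\xi_2)>0$.

\subsection*{Polytopes}
All reflections are transversal. By the implicit function theorem, the trajectories are described by countably many smooth local branches. If \eqref{eq:hyp} fails, the return map of one branch to a transversal section fixes a set of positive measure. At a density point of this set, the derivative of the return map is the identity.

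Follow a variation $(\delta x,\delta\xi)$ along this periodic orbit, starting from $\delta x=0$ and $\delta\xi\ne0$ tangent to $\F$. The quantity $I=\delta\xi\cdot\delta x$ does not change when a multiple of $v$ is added to $\delta x$. During free motion, $\dot I=\delta\xi\cdot\e''\delta\xi\ge0$, with strict inequality on the first leg.

At a reflection we may take $\delta x$ tangent to the face. Since the face is flat, $\delta\xi$ jumps by a multiple of $\nu$, so $I$ is unchanged. Thus $I>0$ after one period. But a variation that returns to its initial value has $I=0$. This contradiction proves \eqref{eq:hyp}, and part (1) follows from Theorem \ref{thm:main}.

\subsection*{Generic convex bodies}
We use multijet transversality, as in \cite{PS} for ordinary billiards. Let $h$ be the support function of the convex body $\{\e\le E\}\subset(-\pi,\pi)^d$. A leg in the direction $u$ has momentum $\nabla h(u)$. So the vertices $x_1,\dots,x_k$ of a periodic orbit satisfy
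\begin{equation}\label{eq:crit}
\nabla h(x_{j+1}-x_j)-\nabla h(x_j-x_{j-1})-2\pi m_j=t_j\nu(x_j)
\end{equation}
for some $m_j\in\Z^d$ and $t_j\in\R$. Here $t_j\ne0$, because the normal velocity changes sign. Equations \eqref{eq:crit} say that $(x_j)$ is a critical point of
$$\sum_jh(x_{j+1}-x_j)+2\pi\sum_jm_j\cdot x_j\qquad\text{on }(\p\Omega)^k.$$
The Hessian is the sum of two matrices. One depends only on the vertices and their tangent planes. The other is block diagonal, with blocks $t_j\mathrm{II}(x_j)$ up to a common sign, where $\mathrm{II}$ is the second fundamental form. The determinant is therefore a nonzero polynomial in these forms, even if some vertices coincide.

Fix $k$, the vectors $m_j$ and the pattern of coincidences, and let $l$ be the number of distinct vertices. Consider $l$-fold $2$-jets of embeddings $\mathbb S^{d-1}\to\R^d$. Given the vertices, \eqref{eq:crit} fixes each of the $l$ tangent planes. Degeneracy of the Hessian is a further nontrivial condition on the second derivatives. So degenerate periodic orbits correspond to a subanalytic set of codimension greater than $l(d-1)$.

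By the multijet transversality theorem \cite{GG}, a residual set of embeddings avoids all these countably many sets. For such embeddings, the periodic orbits are isolated critical points. There are then only countably many of them, and \eqref{eq:hyp} holds. This proves part (2).

\subsection*{The octahedron}
Let $d=3$ and $E=6$. Multiplication by $(-1)^{x_1+x_2+x_3}$ conjugates $H_L-6$ to $6-H_L$. Hence $\rho(6)=1/2$ and
$$N_L(6)-\rho(6)|\Omega_L|=\tfrac12\dim\ker(H_L-6).$$
The operator $H_L-6$ exchanges the even and odd sites, so the dimension of its kernel is at least the difference between their numbers. For $j\ge1$, the set $\{|x_1|+|x_2|+|x_3|=j\}$ has $4j^2+2$ lattice points, all of one parity. The difference is therefore $(2+o(1))L^2$.

On the other hand, the substitution $\xi\mapsto\xi+(\pi,\pi,\pi)$ shows that $\overline{c_n(6+iy)}=\pm c_n(6+iy)$ for $n\ne0$. So $\Phi(6+iy)$ is real, $\beta_\Omega(6)=0$, and \eqref{eq:weyl} fails. This proves part (3). \qed

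The periodic orbits responsible are easy to see. At this energy, each face of the octahedron allows the reflection $\xi\mapsto\xi+(\pi,\pi,\pi)$, which reverses the velocity.

\appendix
\section{Semiclassical measures and lines in the torus}

For $q\in C_c^\infty(\R^d\times\T^d)$, let
$$\Op(q)u(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}q(x/L,\xi)\hat u(\xi)\,d\xi.$$
After a Fourier transform, this is the usual semiclassical calculus on $\T^d$ with parameter $1/L$; see \cite{Zw}. In particular,
$$\limsup\|\Op(q)\|\le\sup|q|,\qquad L[H,\Op(q)]=-i\Op(v\cdot\nabla_xq)+O(1/L).$$

Let $X$ and $X'$ be families of operators with squared Hilbert--Schmidt norms $O(L^{d+1})$. View their kernels as functions on $\Z^{2d}$. Along a subsequence, these have a joint semiclassical measure $\mu_{X,X'}$, characterised by
$$L^{-d-1}\Tr\big(X^*\Op(q)X'\Op(w)\big)\longrightarrow\int q(p)w(p')\,d\mu_{X,X'}.$$
The measure $\mu_X=\mu_{X,X}$ is positive, and for Borel sets $A$,
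\begin{equation}\label{eq:CS}
|\mu_{X,X'}|(A)^2\le\mu_X(A)\,\mu_{X'}(A).
\end{equation}
If the kernels are supported in a ball of radius $O(L)$, one may take $q=w=1$.

\begin{lemma}\label{lem:free}
Let $z=E+ia/L$ with $a>0$ fixed.
\begin{enumerate}
\item[(i)] For $\chi\in C_c^\infty(\R^d)$, the measure $\mu_{R_0\chi}$ is the image of $2\pi|\chi(x')|^2e^{-2at}\,dx'\,d\varpi(\xi)\,dt$, $t>0$, under the map $p'=(x',\xi)$, $p=(x'+tv(\xi),\xi)$. For $R_0(\bar z)\chi$ the same holds with $-v$ in place of $v$.
\item[(ii)] We have
$$\limsup L^{-d}\|\Op(q)R_01_J\|_2^2\le C\int_{\p\Omega}\int_\F\int_0^\infty|q(x+tv(\xi),\xi)|^2\,dt\,d\varpi\,dS.$$
The right side is the integral of $|q|^2$ against a measure that is absolutely continuous with respect to $dx\,d\varpi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Fourier transform of $G=R_0\delta_0$ is $L\,(L(\e-E)-ia)^{-1}$. Its mass concentrates on $\F$. Near $\F$, take $\e$ as one coordinate on $\T^d$, so that this function does not depend on the other coordinates. The one-dimensional identity $(s-ia)^{-1}=i\int_0^\infty e^{-its-at}dt$ then gives
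$$L^{-1}\langle G,\Op(q)G\rangle\longrightarrow2\pi\int_0^\infty\int_\F q(tv(\xi),\xi)e^{-2at}\,d\varpi\,dt.$$
The kernel of $R_0\chi$ is $G(x-x')\chi(x'/L)$, which proves (i).

For (ii), sum over the translates $G(\cdot-j)$, $j\in J$. Every weak limit of $L^{1-d}\sum_{j\in J}\delta_{j/L}$ is at most $C\,dS$. Finally, the map $(x,t)\mapsto x+tv$ has Jacobian $|v\cdot\nu|$, which is nonzero almost everywhere by Lemma \ref{lem:glance}.
\end{proof}

\begin{lemma}\label{lem:torus}
Let $\nu$ be a unit vector and $\mathfrak m$ a finite complex measure on $\T^d$. Suppose that $|\int e^{in\cdot\xi}d\mathfrak m|\le C|n\cdot\nu|$ for all $n\in\Z^d$. Then $\mathfrak m$ gives mass zero to the image of $\R\nu$ in $\T^d$.
\end{lemma}

\begin{proof}
Write $n^\perp$ for the component of $n$ orthogonal to $\nu$. For $k,k'\ge1$, let $(p_n)$ be the probability distribution on $\Z^d$ proportional to $\exp(-k^2(n\cdot\nu)^2/2-|n^\perp|^2/2k'^2)$. By Poisson summation, $\varphi(\xi)=\sum p_ne^{in\cdot\xi}$ equals $\theta(\xi)/\theta(0)$, where
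$$\theta(\xi)=\sum_{m\in\Z^d}\exp\Big(-\frac{((\xi+2\pi m)\cdot\nu)^2}{2k^2}-\frac{k'^2|(\xi+2\pi m)^\perp|^2}2\Big).$$
Differentiating twice along $\nu$ gives $\sum p_n(n\cdot\nu)^2\le k^{-2}$. Hence $|\int\varphi\,d\mathfrak m|\le C/k$.

Let $k'\to\infty$ and then $k\to\infty$. In the first limit, only the terms with $\xi+2\pi m\in\R\nu$ survive. So $\varphi$ tends pointwise to the indicator function of the image of $\R\nu$. Since $|\varphi|\le1$, dominated convergence finishes the proof.
\end{proof}

\end{document}
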